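# Forcing generalized quasirandom graphs: subquadratic, but not linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász and Sós proved that a graphon with $q$ steps is determined, among all graphons, by finitely many homomorphism densities. Grzesik, Král' and Pikhurko showed that graphs with at most $4q^2-q$ vertices suffice, and asked whether $o(q^2)$ vertices do. We prove that $O(q^{3/2})$ vertices suffice. We also show that no linear bound holds: some $q$-step graphons need $\Omega(q\log^2q/\log\log q)$ vertices. For almost every $q$-step graphon we determine the exact order, which is $\Theta(\sqrt{\log q})$.

## 1. Introduction

A *kernel* is a bounded symmetric measurable function $W:[0,1]^2\to\mathbb R$. A *graphon* is a kernel with values in $[0,1]$. For a simple graph $F$, put
$$t(F,W)=\int_{[0,1]^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\,dx .$$
Two kernels are *weakly isomorphic* if all these densities agree.

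A kernel is *$q$-step* if $q$ is the least number of parts in a measurable partition of $[0,1]$ such that the kernel is almost everywhere constant on each product of two parts. Its *parameters* are the vector $\pi$ of measures of the parts and the symmetric $q\times q$ matrix $w$ of values. The entries of $\pi$ are positive and the rows of $w$ are distinct. For $\sigma\in S_q$, the *relabelling* $(\pi^\sigma,w^\sigma)$ has entries $\pi_{\sigma(a)}$ and $w_{\sigma(a)\sigma(b)}$. Step graphons are the limits of generalized quasirandom graphs, and are known in statistics as stochastic block models.

Let $\nu(W)$ be the least integer such that every kernel agreeing with $W$ on all graphs with at most $\nu(W)$ vertices is weakly isomorphic to $W$. Logarithms are in base 2, and implied constants are absolute.

### Previous results

For constant graphons, $\nu(W)\le4$ by Chung, Graham and Wilson [CGW]. For $q\ge2$ steps, the successive upper bounds were

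- $(10q)^q+q$, by Lovász and Sós [LS];
- $4(2q+3)^8$, by Lovász [Lo, Theorem 5.33];
- $4q^2-q$, by Grzesik, Král' and Pikhurko [GKP].

The last paper leaves open whether $o(q^2)$ vertices suffice, for graphons or for kernels, and gives a lower bound linear in $q$. When the parts have distinct degrees, and so for almost every step graphon, Spencer [S] proved $\nu(W)\le 8q-4$. This was improved to $2q+1$ in [GKP].

### New results

**Theorem 1.** There is a constant $C$ with the following property. Let $W$ be a $q$-step kernel, $q\ge2$. If a kernel $U$ satisfies $t(F,U)=t(F,W)$ for all graphs $F$ with at most $Cq^{3/2}$ vertices, then $U$ is $q$-step and its parameters are a relabelling of those of $W$. In particular, $\nu(W)=O(q^{3/2})$.

**Theorem 2.** There is $c>0$ such that, for every sufficiently large $q$, there are two $q$-step graphons that are not weakly isomorphic but agree on all graphs with at most $c\,q\log^2q/\log\log q$ vertices.

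**Theorem 3.** For Lebesgue-almost every choice of parameters, a $q$-step graphon $W$ satisfies
$$(2-o(1))\sqrt{\log q}\ \le\ \nu(W)\ \le\ (8\sqrt2+o(1))\sqrt{\log q},$$
where the $o(1)$ terms depend only on $q$.

Theorem 1 answers the question of [GKP]. We do not determine the exact worst-case order, which lies between the bounds of Theorems 1 and 2. Theorem 3 also gives the optimal order for generic identifiability of the undirected stochastic block model. Earlier bounds for that problem were $O(q^4)$ nodes [AMR] and $O(q)$ nodes [CDP].

### Method

Our method resembles an idea of Allman, Matias and Rhodes [AMR]. They treat the classes of many vertices as one latent variable, observed through conditionally independent sets of edges. To obtain the full-rank conditions of Kruskal's theorem, they choose on each edge a linear form that annihilates the unwanted values, and multiply these forms. In their Theorem 14 this requires edges with $\binom{q+1}2$ states.

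Joining two groups of $L$ cloned vertices simulates an edge with about $L^2$ states. A direct use of the idea therefore needs $L$ of order $q$, and about $q^2$ vertices. We choose the annihilated values adaptively, along a chain of subgroups. It then suffices to annihilate $O(q)$ values for each entry of $w$ and $O(\sqrt q)$ values for each entry of $\pi$, so we can take $L=O(\sqrt q)$.

Groups of clones also appear in [GKP]. Related interpolation on orbits appears in [HDPD], and our use of block systems follows Luks [Lu]. Theorem 1 depends on the classification of finite simple groups through results quoted in Section 4.

## 2. From densities to orbit sums

Let $p\ge2$, and let $\mathcal S=(S_1,\dots,S_p)$ be a list of subsets of $[p-1]$. For a kernel $U$, define
$$D_{\mathcal S}(x;y)=\det\Big(\prod_{l\in S_j}U(x_i,y_l)\Big)_{i,j\le p},\qquad x\in[0,1]^p,\ y\in[0,1]^{p-1}.$$
Up to sign, each term of this determinant is a product over the edges of a *simple* bipartite graph between $x$ and $y$.

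**Lemma 4.** A kernel $U$ is a step kernel with fewer than $p$ parts if and only if $D_{\mathcal S}=0$ almost everywhere for every $\mathcal S$. Whether this holds is determined by the densities of graphs with $4p-2$ vertices.

*Proof.* If there are fewer than $p$ parts, two of the $x_i$ lie in the same part, and two rows coincide.

Suppose that $U$ is not such a step kernel. For $y\in[0,1]^r$, let $E(y)\subseteq L^\infty[0,1]$ be the span of the functions $\prod_{l\in S}U(\cdot,y_l)$ with $S\subseteq[r]$. Suppose $\dim E(y)<p$, and consider the unital algebra
$$\mathcal A=\{h\in L^\infty: hE(y)\subseteq E(y)\}.$$
It is contained in $E(y)$, since $1\in E(y)$. Being finite-dimensional, it is spanned by the indicators of a partition, which has fewer than $p$ parts. If $U(\cdot,y')\in\mathcal A$ for almost every $y'$, then by symmetry $U$ is a step kernel on that partition, a contradiction. Hence $E(y,y')$ is strictly larger than $E(y)$ for a set of $y'$ of positive measure.

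By induction and Fubini's theorem, $\dim E(y)\ge p$ for a set of $y\in[0,1]^{p-1}$ of positive measure. So, for some $\mathcal S$, the corresponding $p$ functions are independent for a set of $y$ of positive measure. For such $y$, the integral $\int D_{\mathcal S}(x;y)^2dx$ is $p!$ times their Gram determinant, and is positive.

Finally, let $T$ be the integral operator with kernel $D=D_{\mathcal S}$. The integral
$$\int D(x;y)D(x;y')D(x';y)D(x';y')=\|TT^*\|_{\rm HS}^2$$
vanishes exactly when $D=0$ almost everywhere. It is a fixed linear combination of densities of simple graphs with $4p-2$ vertices. ∎

**Lemma 5.** Let $W$ be $q$-step with parameters $(\pi,w)$, where $q\ge2$, and let $L$ be a positive multiple of 4. Suppose that $U$ agrees with $W$ on all graphs with at most
$$2Lq+6q(2\lceil\log q\rceil+1)$$
vertices. Then $U$ is $q$-step, and its parameters $(\pi',w')$ satisfy
$$\sum_{\sigma\in S_q}P(\pi^\sigma,w^\sigma)=\sum_{\sigma\in S_q}P(\pi'^\sigma,w'^\sigma)\tag{1}$$
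for every polynomial $P$ of degree at most $L$ in each $\pi_a$ and at most $\binom L2$ in each $w_{ab}$, $a\le b$.

*Proof.* Lemma 4 with $p=q$ and $p=q+1$ shows that $U$ is $q$-step. Densities in either kernel are therefore weighted sums over assignments of parts to vertices.

*A test for distinct parts.* Take $p=q$, and choose $\mathcal S$ so that $D=D_{\mathcal S}$ is nonzero for $W$. In any $q$-step kernel,
$$D(x;y)=\varepsilon(x)\delta(y)\qquad(x\in[q]^q,\ y\in[q]^{q-1}).$$
Here $\delta(y)=D(1,\dots,q;y)$, and $\varepsilon(x)$ is the sign of $x$ if $x$ is a permutation and $0$ otherwise.

Given an even number $m$ of disjoint $q$-tuples of vertices $x^1,\dots,x^m$, add two new $(q-1)$-tuples $y,y'$ and the factor $\prod_iD(x^i;y)D(x^i;y')$. This creates no multiple edges and no edges between old vertices. Summing over the parts of the new vertices gives
$$\gamma_m\prod_i\varepsilon(x^i)^2,\qquad \gamma_m=\big(\mathbb E\,\delta(y)^m\big)^2 .$$
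Thus $2(q-1)$ new vertices test that each of the $m$ tuples meets all $q$ parts. For $W$ we have $\gamma_m>0$.

*A test for equality.* Binary expansions give a family $\mathcal B$ of at most $2\lceil\log q\rceil+1$ subsets of $[q]$, including $\emptyset$, such that for all $a\ne b$ some member contains $a$ but not $b$. For $q$-tuples $x,z$ and $B\in\mathcal B$, the *$B$-mixture* has entry $z_a$ for $a\in B$ and $x_a$ otherwise. Every mixture meets all parts if and only if $x$ does and each $z_a$ is in the same part as $x_a$. Indeed, the mixtures exclude the part of $x_b$ for $z_a$ whenever $b\ne a$.

*The construction.* It suffices to treat a monomial $P=\prod_a\pi_a^{e_a}\prod_{a\le b}w_{ab}^{e_{ab}}$. Take vertices $x_a^j$ for $a\in[q]$ and $j\in[L]$. Let $z_a^j$ be a new vertex if $j\le e_a$, and let $z_a^j=x_a^j$ otherwise. With $x^{L+1}=x^1$, consider three batches of pairs:
$$(x^j,x^{j+1})_{j\text{ odd}},\qquad (x^j,x^{j+1})_{j\text{ even}},\qquad (x^j,z^j)_{j\in[L]}.$$
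For each batch and each $B\in\mathcal B$, the $B$-mixtures are an even number of disjoint tuples. Apply the first test to them. An assignment passes all these tests exactly when, for some $\sigma\in S_q$, all the vertices $x_a^j$ and $z_a^j$ lie in part $\sigma(a)$.

For $a\le b$, add $e_{ab}$ distinct edges between $\{x_a^j\}_j$ and $\{x_b^j\}_j$. There is room because $e_{ab}\le\binom L2$. We obtain a linear combination of simple graphs of the permitted size, whose density is
$$\kappa\sum_\sigma P(\pi^\sigma,w^\sigma),\qquad \kappa=(\gamma_{L/2}^2\gamma_L)^{|\mathcal B|}\prod_a\pi_a^L .$$
The factor $\kappa$ depends on the kernel but not on $P$, and $\kappa(W)>0$. The case $P=1$ gives $\kappa(U)=\kappa(W)$, and (1) follows. ∎

## 3. Annihilating an orbit

Let a finite group $G$ act on a finite set $\Omega$, and let $c,d:\Omega\to\mathbb R$. A *list system* assigns to each $x\in\Omega$ a finite set $\Lambda_x\subseteq\mathbb R\setminus\{c(x)\}$. An element $g\in G$ *survives* if $d(gx)\notin\Lambda_x$ for all $x$. The polynomial
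$$\prod_{x\in\Omega}\ \prod_{u\in\Lambda_x}(X_x-u)\tag{2}$$
is nonzero at $c$, and vanishes at $d\circ g$ unless $g$ survives.

We construct lists by a process that maintains a subgroup $H$, initially $G$. A point is *settled* if $c$ is constant on its $H$-orbit. To *peel* at an unsettled point $p$, put
$$\Delta=Hp,\qquad C=\{x\in\Delta:c(x)=c(p)\},$$
charge one unit to every point of $\Delta$, and replace $H$ by the setwise stabilizer $H_C$. Two properties are immediate.

**(P1)** The orbit of every charged point strictly shrinks, and every point of $C$ becomes settled.

**(P2)** Every element of $H$ that preserves $c$ remains in the new group.

Let $Y(H)$ be the set of $g\in G$ such that $d\circ g$ and $c$ take the same multiset of values on every $H$-orbit. For such $g$, we have $d\circ g=c$ at all settled points.

**Lemma 6.** Let $G=H_0>\dots>H_t$ arise from a sequence of peelings. Each $Y(H_i)$ is empty or a left coset of $H_i$. There is a list system whose survivors all lie in $Y(H_t)$ and in which $|\Lambda_x|$ is at most one more than the total charge of $x$.

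*Proof.* The sets $Y_i=Y(H_i)$ decrease, and $Y_i$ is a union of left cosets of $H_i$. Put $Z_0=G$, so that $Y_0$ is $Z_0$ or is empty.

Suppose $Y_{i-1}$ is a coset, and step $i$ uses the orbit $\Delta$, the set $C$ and the value $u=c(p)$. Add $u$ to the lists of $\Delta\setminus C$. For $g\in Y_{i-1}$, the function $d\circ g$ takes the value $u$ exactly $|C|$ times on $\Delta$. So the survivors are confined to
$$Z_i=\big\{g\in Y_{i-1}:\{x\in\Delta:d(gx)=u\}=C\big\}.$$
This set is empty or a left coset of $H_i$, and it contains $Y_i$. Thus $Y_i=Z_i$ or $Y_i=\emptyset$.

We stop at the first $i\ge0$ with $Y_i=\emptyset$, if there is one. If $Z_i\ne\emptyset$, there are an $H_i$-orbit $\Delta'$ and a value $u'$ that $d\circ g$ takes more often than $c$ does on $\Delta'$, for every $g\in Z_i$. Add $u'$ to the list of each $x\in\Delta'$ with $c(x)\ne u'$. No survivor remains. ∎

The next section proves the following.

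**Proposition 7.** Let $w$ be a symmetric $n\times n$ matrix and $G=\{g\in S_n:w^g=w\}$. Let $c,d:[n]\to\mathbb R$ satisfy $d\circ g\ne c$ for all $g\in G$. Then there is a list system with no survivors in which every list has size $O(\sqrt n)$.

We also use Babai's theorem [B1] that $\ell(S_m)<2m$. Here $\ell(G)$ is the greatest number of strict inclusions in a chain of subgroups of $G$.

**Proof of Theorem 1.** Apply Lemma 5, with $L$ a sufficiently large constant multiple of $4\lceil\sqrt q\rceil$. This uses graphs with $O(q^{3/2})$ vertices. Suppose that $(\pi',w')$ is not a relabelling of $(\pi,w)$.

Let $S_q$ act on unordered pairs from $[q]$, including the pairs $\{a,a\}$, and take $c=w$, $d=w'$. Peel until every point is settled. This takes fewer than $2q$ steps. Lemma 6 and (2) give a polynomial $P_1$, of degree at most $2q$ in each variable, such that $P_1(w)\ne0$ and $P_1(w'^\sigma)=0$ unless $w'^\sigma=w$.

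If $w'$ is not a relabelling of $w$, put $P_2=1$. Otherwise relabel so that $w'=w$. Proposition 7 then gives $P_2$, of degree $O(\sqrt q)$ in each variable, such that $P_2(\pi)\ne0$ and $P_2(\pi'^\sigma)=0$ whenever $w^\sigma=w$.

The polynomial $P=(P_1P_2)^2$ satisfies the degree bounds of Lemma 5. The left side of (1) is positive and the right side is zero, a contradiction. ∎

## 4. Proof of Proposition 7

### 4.1 Group-theoretic input

A *section* of a group is a quotient of a subgroup. Passing to a section does not increase $\ell$, and $\ell(A_k)\ge k-2$. The groups $A_k$ and $S_k$ in their natural actions are called *giants*. We use three known theorems.

**(G1)** (Maróti [M, Theorem 1.1].) A primitive group of degree $k$ satisfies one of the following:

- it has order at most $k^{1+\log k}$;
- it is one of four Mathieu groups;
- it lies between $A_m^r$ and $S_m\wr S_r$ in the product action on $r$-tuples of $j$-subsets of $[m]$, with $k=\binom mj^r$.

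In the last case the group embeds in $S_{mr}$, and $mr=O(\sqrt k)$ unless the group is a giant. Hence there is a constant $C_0\ge1$ such that every primitive non-giant group $P$ of degree $k$ has $\ell(P)\le C_0\sqrt k$.

**(G2)** ([DM, Theorem 5.2A].) For $k\ge10$, a subgroup of $A_k$ of index less than $\binom k2$ is $A_k$ or a point stabilizer.

**(G3)** (Babai's Unaffected Stabilizer Theorem [B2, Theorem 8.3.5].) Let $J\le S_n$, and let $\varphi:J\to S_k$ be a homomorphism with $\varphi(J)\supseteq A_k$, where $k>\max(8,2+\log n)$. Call a point $v$ *unaffected* if $\varphi(J_v)\supseteq A_k$. Then the pointwise stabilizer of the set of unaffected points has image containing $A_k$.

Put $K=(C_0+10)\sqrt n$. Then $n/K<K-1$, and every $k>K$ satisfies
$$k\ge10,\qquad \tbinom k2>n,\qquad k-1>\max(8,2+\log n),\qquad k-2>C_0\sqrt n .$$

### 4.2 Tame orbits

Call an orbit $\Delta$ of $H\le S_n$ *wild* if the group induced on $\Delta$ has a section $A_k$ with $k>K$. Otherwise call it *tame*.

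For $x\in\Delta$, choose a maximal chain of blocks $\{x\}=B_0\subset\dots\subset B_r=\Delta$. Let $P_i$ be the primitive group induced by $H_{B_i}$ on the $k_i$ translates of $B_{i-1}$ inside $B_i$. Then $\prod k_i\le n$.

The group induced on $\Delta$ embeds in the iterated wreath product of the $P_i$. So each of its simple sections is a section of some $P_i$. If $A_k$ with $k>K$ is a section of $P_i$, then $\ell(P_i)>C_0\sqrt n$, so $P_i$ is a giant, and $k_i\ge k$. Therefore $\Delta$ is wild exactly when some $P_i$ is a giant of degree greater than $K$.

**Lemma 8.** If the current orbit of $x$ is tame, then any further sequence of peelings charges $x$ only $O(\sqrt n)$ times.

*Proof.* Keep the blocks $B_i$ fixed. For $H'\le H$, let $P_i(H')\le P_i$ be the group induced by $H'_{B_i}$. Then
$$|H'x|=\prod_i|H'_{B_i}:H'_{B_{i-1}}|,$$
and the $i$th factor is the size of the orbit of $B_{i-1}$ under $P_i(H')$. By (P1), each charge to $x$ strictly decreases some $P_i(H')$. The total charge is thus at most $\sum_i\ell(P_i)$.

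At most three of the $k_i$ exceed $n^{1/4}$, and by tameness each of these contributes at most $2K$. The other terms contribute at most $2n^{1/4}\log n$ in total. ∎

**First phase.** Starting from $G$, peel at unsettled points with tame orbits until none remain. By Lemma 8, every point is charged $O(\sqrt n)$ times.

From now on, $H$ denotes the resulting group and $V^*$ the union of its wild orbits. All points outside $V^*$ are settled. If $V^*$ is empty then so is $Y(H)$, and Lemma 6 finishes the proof. Assume therefore that $V^*\ne\emptyset$.

The group $H$ consists of all automorphisms of $w$ that preserve each peeled set. Those sets are unions of $H$-orbits, so:

**(∗)** A permutation that preserves $w$ and maps every point into its own $H$-orbit belongs to $H$.

### 4.3 The structure of wild orbits

For a bijection $f:R\to R'$ between disjoint sets, the *swap along $f$* is the permutation equal to $f$ on $R$, to $f^{-1}$ on $R'$, and to the identity elsewhere.

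**Lemma 9.** For each $x\in V^*$ there are $k>K$ disjoint sets $V_1,\dots,V_k\subseteq V^*$ such that

(a) $x\in V_1$, and $H_x$ preserves $V_1$;

(b) for all $i\ne j$, the group $H$ contains a swap of $V_i$ and $V_j$.

*Proof.* Choose a block $B\ni x$ such that $J=H_B$ acts as a giant on $k>K$ sub-blocks, the first of which contains $x$. Write $\varphi:J\to S_k$ for this action.

For every $v\in[n]$, the group $\varphi(J_v)\cap A_k$ has index at most $n$ in $A_k$. By (G2), it is $A_k$ or the stabilizer of some $i\in[k]$. Put $v$ in $V_0$ or in $V_i$ accordingly. The group $J$ permutes $V_1,\dots,V_k$ according to $\varphi$. Since $H_x=J_x$ fixes the first sub-block, (a) holds. An $H$-orbit meeting one of $V_1,\dots,V_k$ meets all of them, so $\varphi$ factors through the action of $J$ on that orbit. The orbit is therefore wild.

For $l\in[k]$, let $M_l$ be the pointwise stabilizer of $V_0\cup V_l$ in $J$. Apply (G3) to the preimage under $\varphi$ of the stabilizer of $l$, with its action on $[k]\setminus\{l\}$. Every point of $V_0\cup V_l$ is unaffected. Hence $\varphi(M_l)$ contains the alternating group on $[k]\setminus\{l\}$.

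Fix distinct $i,j,l\in[k]$. We claim that if $u\in V_a$ and $v\in V_b$, with $a,b,l\in[k]$ distinct, then $w_{uv}$ depends only on the $M_l$-orbits of $u$ and $v$.

Choose $h\in M_a$ with $hV_b=V_l$. If $u'=mu\in V_a$ with $m\in M_l$, then
$$w_{u',v}=w_{u',hv}=w_{u,hv}=w_{u,v},$$
because $h$ fixes $u$ and $u'$, and $m$ fixes $hv$. The same argument lets us replace $v$ by a point of its $M_l$-orbit in $V_b$. Since $M_l$ is transitive on the possible ordered pairs $(a,b)$, the claim follows.

Choose $g\in M_l$ with $gV_i=V_j$, and let $\tau$ be the swap along $g|_{V_i}$. It maps each point into its own $M_l$-orbit. If a pair of points lies in a single $V_a$, or meets $V_0\cup V_l$, then $\tau$ agrees on that pair with one of $g$, $g^{-1}$ and the identity. All other pairs are covered by the claim. So $\tau$ preserves $w$, and $\tau\in H$ by (∗). ∎

Write $R(x)$ for the set $V_1$ in Lemma 9. Then $|R(x)|\le n/K$. Property (b) shows that
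$$y\in R(x),\ z\notin R(x)\quad\Longrightarrow\quad |H_zy|>K-1>n/K.\tag{3}$$
For $x,y\in V^*$, write $x\sim y$ if $|H_xy|\le n/K$. By (a) and (3),
$$y\in R(x)\ \Rightarrow\ x\sim y\ \Rightarrow\ x\in R(y).$$
Exchanging $x$ and $y$ shows that these three statements are equivalent. So $\sim$ is reflexive and symmetric, and it is transitive by (3). It is also $H$-invariant.

The sets $R(x)$ thus form an $H$-invariant partition of $V^*$. We call them *modules*. All the sets $V_1,\dots,V_k$ in Lemma 9 are modules, being translates of $V_1$.

A bijection between distinct modules is *free* if the swap along it lies in $H$. A permutation of one module is *free* if its extension by the identity lies in $H$. Free maps are preserved by inversion and by conjugation by $H$.

**Lemma 10.** Free maps are closed under composition. The set
$$N=\{h\in H:\text{the restriction of $h$ to every module is free}\}$$
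is a normal subgroup of $H$, and $\ell(H/N)\le2n/K$. It contains every permutation that fixes $[n]\setminus V^*$ pointwise and permutes the modules by free maps.

*Proof.* Let $f:R\to R'$ and $f':R'\to R''$ be free. If $R\ne R''$, then the swap along $f'f$ is obtained by conjugating one of the two corresponding elements of $H$ by the other or its inverse. The case $R=R'=R''$ is clear.

Suppose $R=R''\ne R'$, and let $h$ be $f'f$ extended by the identity. The product $\rho\in H$ of the two swaps agrees with $h$ outside $R'$. By Lemma 9, $H$ contains a swap of $R'$ with a third module $R_3$. Conjugating $\rho$ by it gives an element of $H$ that agrees with $h$ outside $R_3$. Every pair of points meeting $R$ avoids $R'$ or $R_3$, and $h$ fixes all other pairs. So $h$ preserves $w$, and $h\in H$ by (∗).

It follows that $N$ is a normal subgroup. For the last assertion, compose the given permutation with swaps until it preserves every module. What remains is a product of free permutations of single modules.

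Call two modules *similar* if there is a free map between them. Each similarity class has more than $K$ members. Let $Z$ be the union of one module from each class, so $|Z|\le n/K$. Since $H$ permutes the classes, the last assertion gives $H=NH_Z$.

Suppose $h\in H$ fixes $Z$ pointwise. For any module $R'$, take a free map $f:R\to R'$ with $R\subseteq Z$. Then $hf=hfh^{-1}|_R$ is free, and so is $h|_{R'}=(hf)f^{-1}$. Thus $h\in N$. Therefore $H/N$ is a section of $\mathrm{Sym}(Z)$, and $\ell(H/N)\le2|Z|$. ∎

### 4.4 Second phase

Two modules labelled by real numbers have the same *type* if a free map carries one labelling to the other. We continue peeling in rounds until the current group $H'\le H$ has $Y(H')=\emptyset$. Modules, types and $N$ always refer to $H$.

Suppose $Y(H')=gH'$, and put $d'=d\circ g$. Then $d'=c$ outside $V^*$. If every type occurred equally often in $c$ and $d'$, Lemma 10 would give $h\in N$ with $d'\circ h=c$, contrary to the hypothesis. So some type occurs more often in $c$ than in $d'$. Choose a module $R$ that has this type in $c$. The round consists of peeling at unsettled points of $R$ until all of $R$ is settled. Let $H''$ be the resulting group.

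We claim that $Y(H'')=\emptyset$ or $H''N\ne H'N$. Otherwise $Y(H'')=ghH''$ with $h\in H'\subseteq NH''$, so we may take $h\in N$.

Every other module with the same type as $R$ in $c$ is the image of $R$ under a swap in $H$ that preserves $c$. By (P2), this swap lies in $H''$. All these modules are therefore settled, and $d'\circ h=c$ on them. So the chosen type occurs at least as often in $d'\circ h$ as in $c$. But $h\in N$, so $d'\circ h$ and $d'$ have the same number of modules of each type. This contradicts the choice of type and proves the claim.

By Lemma 10, there are at most $2n/K+1$ rounds.

It remains to bound the charges. Points outside $V^*$ are not charged. Suppose a point $x$ in a module $R'$ is charged by a peeling at $p\in R$, with peeled set $C$.

- If $C$ meets $R'$, an unsettled point of $R'$ becomes settled. This happens at most $|R'|\le n/K$ times over all rounds.
- If $C$ misses $R'$, no element of the new group maps $R$ to $R'$, because $p\in C\cap R$. So $x$ is not charged again in this round.

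The second phase thus charges each point at most $3n/K+1=O(\sqrt n)$ times. Lemma 6 completes the proof of Proposition 7, and hence of Theorem 1. ∎

## 5. The superlinear lower bound

Let $k_1,\dots,k_h\ge2$, and put $n_i=k_1\cdots k_i$, with $n_0=1$. Consider the rooted tree of height $h$ in which leaves have height 0 and each node of height $i\ge1$ has $k_i$ ordered children. Let $\Gamma_h$ be its automorphism group, disregarding the orders. We view $\Gamma_h$ as a permutation group on the $n_h$ leaves.

An automorphism $g$ maps the ordered children of each internal node $v$ to those of $gv$ by a permutation $g_v$. The map
$$\chi(g)=\prod_v\operatorname{sgn}(g_v)$$
is a homomorphism onto $\{\pm1\}$. We first find leaf weights on which only polynomials of high degree detect $\chi$. We then build a step graphon for which $\chi$ matters.

### 5.1 Leaf weights

Let $T_k$ be the Chebyshev polynomial, defined by $T_k(\cos\theta)=\cos k\theta$. For $t\in(-1,1)$, the equation $T_k(s)=t$ has $k$ distinct roots in $(-1,1)$.

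Label the root of the tree by $t$. Recursively, label the children of a node of height $i$ and label $t'$ by the roots of $T_{k_i}(s)=t'$, in increasing order. Let $z^{(h)}(t)$ be the vector of leaf labels. Its entries are distinct, because a leaf label determines the labels of all ancestors and siblings have distinct labels.

For a polynomial $P$ in the leaf variables, put
$$\Phi_h(P;t)=\sum_{g\in\Gamma_h}\chi(g)\,P\big(z^{(h)}(t)\circ g\big),\qquad D_h=\frac{n_h}2\sum_{i=1}^h(k_i-1).$$

**Lemma 11.** If $\deg P<D_h$, then $\Phi_h(P;t)=0$.

*Proof.* We show by induction on $h$ that $\Phi_h(P;t)=A_h(t)Q_P(t)$. Here the function $A_h$ does not depend on $P$, and $Q_P$ is a polynomial of degree at most $(\deg P-D_h)/n_h$. A negative bound means that $Q_P=0$. For $h=0$, take $A_0=1$ and $Q_P=P$.

For $h\ge1$, write $k=k_h$, and let $s_1,\dots,s_k$ be the labels of the children of the root. By linearity we may assume $P=P_1\cdots P_k$, where $P_a$ is a monomial in the leaves of the $a$th subtree. Then
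$$\Phi_h(P;t)=\det\big(\Phi_{h-1}(P_a;s_b)\big)_{a,b}=\prod_bA_{h-1}(s_b)\cdot\det\big(Q_{P_a}(s_b)\big)_{a,b}.$$
The last determinant is alternating in the $s_b$. It therefore equals $\prod_{a<b}(s_b-s_a)$ times a symmetric polynomial $S$, with
$$\deg S\le\frac{\deg P-kD_{h-1}}{n_{h-1}}-\binom k2 .$$

The first $k-1$ elementary symmetric functions of the roots of $T_k(s)-t$ do not depend on $t$, and the $k$th is affine in $t$. So $S(s_1,\dots,s_k)$ is a polynomial $Q_P(t)$ of degree at most $(\deg S)/k$. Since $D_h=kD_{h-1}+\binom k2n_{h-1}$, this is the required bound. The remaining factors define $A_h$. ∎

### 5.2 The graphons

We use a parity gadget in the spirit of Cai, Fürer and Immerman [CFI].

A *cluster* is the set of leaves below a nonempty set of siblings, where a leaf counts as lying below itself. An ordering of a cluster $X$ is *admissible* if, whenever all the leaves below a node lie in $X$, they are consecutive.

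Two admissible orderings of $X$ differ by a unique element of $\Gamma_h$ supported on $X$. Call them equivalent if this element lies in $\ker\chi$. An *orientation* of $X$ is an equivalence class. A single leaf has one orientation, which we identify with the leaf. Every other cluster has two.

A *gate* is a pair $(o,o')$ of orientations, called its *inputs*. Here $o$ orients the cluster below a nonempty set of children of some node, and $o'$ orients the cluster below one further child of that node. The *output* of the gate is the orientation of the union obtained by concatenation. It is well defined because $\chi$ is a homomorphism. Every orientation other than a leaf is the output of a gate, as one sees by splitting off the last sibling in an ordering.

The group $\Gamma_h$ acts on orientations and gates, respecting inputs and outputs. Fix an orientation $o^*$ of the set of all leaves. Its stabilizer is $\ker\chi$.

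Index a symmetric matrix $w$ by the orientations, the gates and some padding points, which $\Gamma_h$ fixes. Define its entries as follows.

- The entries between a gate and its first input, second input and output are $0.1$, $0.2$ and $0.3$, respectively.
- All other off-diagonal entries are $0$.
- The diagonal takes five distinct values in $[1/2,1]$. They mark the leaves, $o^*$, the other orientations, the gates and the padding points.

The rows are distinct, since $w_{aa}>w_{ba}$ for $b\ne a$. The group $\ker\chi$ preserves $w$.

Let $z=z^{(h)}(0)$. Put $\pi_v=(2+z_v)/Z$ for leaves $v$ and $\pi_v=1/Z$ otherwise, where $Z$ makes the sum equal to 1. Choose $\tau\in\Gamma_h$ with $\chi(\tau)=-1$. Let $W$ and $W'$ be step graphons with parameters $(\pi,w)$ and $(\pi\circ\tau,w)$.

*Small graphs have equal densities.* Treating $Z$ as a constant, we have $t(F,W)=P_F(z)$ and $t(F,W')=P_F(z\circ\tau)$, where $P_F$ is a $\ker\chi$-invariant polynomial of degree at most $|V(F)|$. Therefore
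$$\Phi_h(P_F;0)=|\ker\chi|\,\big(t(F,W)-t(F,W')\big).$$
By Lemma 11, the densities agree whenever $|V(F)|<D_h$.

*The graphons are not weakly isomorphic.* Otherwise Theorem 1 gives an automorphism $\alpha$ of $w$ with $\pi\circ\alpha=\pi\circ\tau$. It preserves the set of leaves, whose weights are distinct, so $\alpha=\tau$ on the leaves. A gate is determined by its inputs and determines its output. By induction on cluster size, $\alpha=\tau$ on all orientations. But $\alpha$ fixes $o^*$ and $\tau$ does not.

### 5.3 Choice of parameters

A node with $k$ children accounts for at most $(4k+2)2^k\le5k2^k$ gates and non-leaf orientations. If $2^{k_i}\le4\sqrt{n_{i-1}}$ for all $i$, then the total number of orientations and gates is at most
$$n_h\Big(1+5\sum_i\frac{2^{k_i}}{n_{i-1}}\Big)\le n_h\Big(1+20\sum_{i\ge1}2^{-(i-1)/2}\Big)<70\,n_h .$$

Given a large $q$, take $k_i=2+\lfloor\frac12\log n_{i-1}\rfloor$ for as long as this keeps $n_i\le q/70$. Then take $k_i=2$ for as long as that bound permits. We obtain $n_h>q/140$. Add padding points so that there are exactly $q$ parts.

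In the first stage, $n_i$ grows to $\Omega(q/\log q)$ by factors of size $O(\log q)$. So $\Omega(\log q/\log\log q)$ levels of this stage have $n_{i-1}\ge\sqrt q$, and each of them has $k_i-1\ge\frac14\log q$. Hence
$$D_h=\Omega(q\log^2q/\log\log q).$$
This proves Theorem 2. ∎

## 6. Almost every step graphon

Let $w$ be a real symmetric $p\times p$ matrix with rows $w_a$, and let $\pi\in\mathbb R^p$ have sum 1. Zero entries of $\pi$ are now allowed. For a graph $F$ with root $\rho$ and a vector $\xi\in\mathbb R^p$, put
$$t_\xi(F)=\sum_{a\in[p]^{V(F-\rho)}}\ \prod_{v\ne\rho}\pi_{a_v}\prod_{\rho v\in E(F)}\xi_{a_v}\prod_{uv\in E(F-\rho)}w_{a_ua_v}.$$
Thus $t_{w_a}(F)$ is the density of $F$ with its root placed in part $a$.

Call $(\pi,w)$ *$r$-spanning* if the vectors $(t_{w_a}(F))_{a\in[p]}$, over rooted graphs $F$ with at most $r$ vertices, span $\mathbb R^p$. This says that one of finitely many polynomial minors is nonzero. So if one pair with $p$ parts is $r$-spanning, then almost every pair is. In that case we call $p$ *$r$-good*.

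The next lemma uses the indicator-function method of [LS, S].

**Lemma 12.** If $r\ge2$ and the step graphon $W$ has $r$-spanning parameters, then $\nu(W)\le4r$.

*Proof.* Choose linear combinations $e_a$ of rooted graphs with at most $r$ vertices whose rooted densities in $W$ are the indicators of the parts. Let $U$ agree with $W$ on graphs with at most $4r$ vertices, and evaluate the $e_a$ in $U$. Gluing graphs at their roots creates no multiple edges. So the quantities
$$\int(e_ae_b-\delta_{ab}e_a)^2,\qquad \int\Big(1-\sum_ae_a\Big)^2,\qquad \int e_a,\qquad \iint e_a(x)e_b(y)U(x,y)$$
have the same values as in $W$. Hence the $e_a$ are the indicators of a partition with measures $\pi_a$, and averaging $U$ over this partition gives the matrix $w$.

Let $T$ be the operator of $U$, and let $\Pi$ be the orthogonal projection onto the span of the $e_a$. Take an orthonormal eigenbasis of $\Pi T\Pi$ in that span, with eigenvalues $\lambda_i$, and extend it to an orthonormal basis $(f_j)$ of $L^2$. Then
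$$t(C_4,U)=\sum_j\|T^2f_j\|^2\ge\sum_j\|Tf_j\|^4\ge\sum_i\lambda_i^4=t(C_4,W).$$
Equality forces $T$ to vanish on the added basis vectors. Thus $T=T\Pi$, and $T=\Pi T\Pi$ by symmetry. So $U$ is a step kernel with parameters $(\pi,w)$. ∎

**Lemma 13.** Suppose that $p$ is $r$-good, and that some graph on $p$ vertices has $M$ pairwise non-isomorphic induced subgraphs on $m\le r-1$ vertices. Then every $q$ with $p\le q\le M$ is $r$-good.

*Proof.* Let these subgraphs be $F_1,\dots,F_M$, ordered by number of edges. Form $\hat F_i$ by adding a root adjacent to every vertex of $F_i$.

First let $w$ be the adjacency matrix of the given graph, and let $\pi$ be uniform. The coefficient of $\prod_{a\in V(F_j)}\xi_a$ in $t_\xi(\hat F_i)$ is $p^{-m}$ times the number of bijective homomorphisms $F_i\to F_j$. These numbers form a triangular matrix with nonzero diagonal. So the $M$ polynomials $\xi\mapsto t_\xi(\hat F_i)$ are linearly independent. The same then holds for almost every $(\pi,w)$. Fix such a pair that is also $r$-spanning.

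Regard each $t_\xi$ as a linear functional on combinations of rooted graphs with at most $r$ vertices. These functionals span a space of dimension at least $M$, and $t_{w_1},\dots,t_{w_p}$ are independent. Extend them by $t_{\xi^1},\dots,t_{\xi^{q-p}}$ to an independent family.

Add $q-p$ parts of measure zero, with values $\xi^1,\dots,\xi^{q-p}$ towards the old parts and value $0$ among themselves. The new parts contribute nothing to the sums over non-root vertices. So the resulting pair with $q$ parts is $r$-spanning. ∎

**Proof of Theorem 3.** Let $k\ge5$ and $r=2k$. Every $p\le2k$ is $r$-good, because rooted stars give a nonsingular Vandermonde matrix when the degrees of the parts are distinct.

Consider the graph on $[2k]$ in which $i<j$ are adjacent exactly when $j$ is even. Choose one vertex from each pair $\{2i-1,2i\}$. In the induced subgraph, the last vertex is isolated or dominating according to the last choice, and the isomorphism type determines which. Deleting it and repeating recovers every choice except the first. So there are $2^{k-1}$ non-isomorphic induced subgraphs on $k$ vertices. By Lemma 13, every $p\le2^{k-1}$ is $r$-good.

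Next consider the graph whose vertices are the pairs $(i,S)$ with $i\in[k-1]$ and $S\subseteq[i-1]$. For $i<j$, join $(i,S)$ to $(j,S')$ when $i\in S'$. This graph has $2^{k-1}-1$ vertices and contains every graph on $k-1$ vertices as an induced subgraph. By Lemma 13 again, every
$$q\le 2^{\binom{k-1}2}\big/(k-1)!$$
is $r$-good. We may therefore take $k=(\sqrt2+o(1))\sqrt{\log q}$. Lemma 12 gives $\nu(W)\le8k$ for almost every $W$.

For the lower bound, suppose $2^{\binom m2}<\binom{q+1}2$. Adding isolated vertices does not change a density. So the densities of graphs with at most $m$ vertices define a polynomial map from the parameter space to a space of smaller dimension. Its Jacobian has maximal rank on an open set of full measure. By the constant rank theorem, the fibre through each point of that set has positive dimension.

By Theorem 1, a weak isomorphism class contains at most $q!$ choices of parameters. Hence $\nu(W)>m$ for almost every $W$. We may take $m=(2-o(1))\sqrt{\log q}$. ∎
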